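# A short proof of the FKMM classification of Quaternionic vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Gomi proved that the FKMM invariant classifies Quaternionic vector bundles over spaces with involution of dimension at most three. We give a direct proof. One induction over cells proves injectivity in every rank, with or without fixed points. An explicit gluing over two open sets proves surjectivity. The proof uses no stable-range theorem, classifying space or Bredon cohomology.

## 1. Introduction

Let $(X,\tau)$ be a $\mathbb Z_2$-CW complex, not necessarily finite. Each cell is either *fixed* pointwise by $\tau$, or *free*, meaning that $\tau$ exchanges it with another cell. Write $A=X^\tau$ for the fixed subcomplex.

Let $E\to X$ be a complex vector bundle of constant rank, with a continuous, fibrewise antilinear map $\Theta$ covering $\tau$. It is *Real* if $\Theta^2=1$ and *Quaternionic* if $\Theta^2=-1$. Let $\mathrm{Vec}^n_Q(X)$ be the set of isomorphism classes of Quaternionic bundles of rank $n$. The trivial one of rank two is
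$$T=X\times\mathbb C^2,\qquad \Theta(x,v)=(\tau x,Jv),\qquad J(z_1,z_2)=(-\bar z_2,\bar z_1).$$

Write $H^2_\pm$ for the Borel cohomology $H^2_{\mathbb Z_2}(\,\cdot\,;\mathbb Z(1))$, and $c_1^R$ for the first Real Chern class. A Quaternionic bundle $E$ of even rank has an *FKMM invariant* $\kappa(E)\in H^2_\pm(X,A)$, constructed in §2 and §5.

**Theorem.** *Suppose $\dim X\le 3$.*

**(a)** *For every $m\ge1$, the FKMM invariant is a natural bijection*
$$\kappa:\mathrm{Vec}^{2m}_Q(X)\longrightarrow H^2_\pm(X,A).$$
*The rule "$[E]+[F]=[G]$ if $E\oplus F\cong G\oplus T^{\oplus m}$" defines a group law for which $\kappa$ is an isomorphism. If $A=\emptyset$, then $\kappa(E)=c_1^R(\det E)$.*

**(b)** *Let $n$ be odd. Quaternionic bundles of rank $n$ exist if and only if there is a Quaternionic line bundle $L_0$. In that case $A=\emptyset$, and*
$$\mathrm{Vec}^n_Q(X)\longrightarrow H^2_\pm(X),\qquad E\longmapsto c_1^R(\det E\otimes L_0^{-n}),$$
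*is a bijection.*

### Previous results

The invariant goes back to Furuta, Kametani, Matsue and Minami [FKMM]. De Nittis and Gomi [DG1] proved injectivity when $A$ is finite and nonempty and $H^2_\pm(X)=0$.

The main theorem of [DG2] (Theorems 4.7 and 4.9) removes these restrictions. It says that $\kappa$ is a natural injective homomorphism, that it is bijective when $L_0$ exists, and that (b) holds. Its proof reduces even rank to rank two by a Quaternionic stable-range theorem. It then trivializes the bundles over $A$ and extends a section of an $SU(2)$-bundle over the free cells. Odd rank is treated separately, by a Real stable-range theorem. The Quaternionic reduction rests on [DG1, Proposition 2.7]. Bakuradze and Meyer [BM] found the proof of that proposition incomplete and supplied a replacement.

Surjectivity was proved in [DG3] for $\dim X\le2$ and in several three-dimensional cases, including free involutions. A three-dimensional counterexample claimed in [DG2, DG3] was withdrawn in [DG4]. That paper proves bijectivity for finite complexes of dimension at most three, the best previous result. It identifies $H^2_\pm(X,A)$ with a Bredon cohomology group, represents this group by an equivariant Eilenberg–Mac Lane space, and computes the cohomology of that space to identify the universal FKMM class.

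### What is new

The classification is due to De Nittis and Gomi. The contribution here is the proof.

1. **There is no reduction of rank.** The idea of extending an isomorphism with prescribed determinant comes from [DG1, DG2], where it is applied to free cells in rank two. We observe that it works directly in every rank and on every cell, with $Sp(m)\subset SU(2m)$ as the group on fixed cells. This removes both stable-range theorems, the preliminary trivialization over $A$, and the separate injectivity arguments for free involutions and odd rank.

2. **The inverse of $\kappa$ is explicit.** We split $T$ into two Quaternionic lines over an open set and twist one of them. This is a topological version of the Hecke modification of algebraic geometry. It replaces the equivariant homotopy theory of [DG4].

No result of [DG1]–[DG4] or [BM] is used. Besides elementary bundle theory and algebraic topology, we need two classical facts.

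**(H)** *$\pi_k(SU(n))=\pi_k(Sp(m))=0$ for $k=0,1,2$.*

This follows by induction from the fibrations $SU(n-1)\to SU(n)\to S^{2n-1}$ for $n\ge2$ and $Sp(m-1)\to Sp(m)\to S^{4m-1}$ for $m\geq1$.

**(K)** (Kahn [K, Proposition 1]; see also [G, Corollary A.5].) *For a $\mathbb Z_2$-CW complex $Y$, the class $c_1^R$ is a natural isomorphism from the group $\mathrm{Pic}_R(Y)$ of Real line bundles onto $H^2_\pm(Y)$.*

Fact (K) already underlies the definition of $\kappa$. We use it only in §5, to express the answer in cohomology.

## 2. The determinant pair

Give every bundle a Hermitian metric for which $\Theta$ is antiunitary, by averaging an arbitrary metric. If an isomorphism $f$ commutes with $\Theta$, so does the unitary map $f(f^*f)^{-1/2}$. So the choice of metric does not matter. From now on, *isomorphism* means a unitary bundle map commuting with $\Theta$. A section $s$ is *equivariant* if $s(\tau x)=\Theta s(x)$.

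Let $E$ be Quaternionic of rank $n$. On $\det E$ we have $\Theta^2=(-1)^n$. Thus $\det E$ is Real for even $n$ and Quaternionic for odd $n$.

Let $x\in A$ and $v\in E_x$. Then $\langle \Theta v,v\rangle=\langle \Theta v,\Theta^2v\rangle=-\langle \Theta v,v\rangle$, so $v\perp\Theta v$. The orthogonal complement of $\mathrm{span}(v,\Theta v)$ is $\Theta$-invariant. By induction, $n=2m$ is even and $E_x$ has an orthonormal basis
$$e_1,\ \Theta e_1,\ \dots,\ e_m,\ \Theta e_m .$$
Call this a *quaternionic frame*. The same procedure applied to local sections gives local quaternionic frames over $A$. These frames therefore form a principal bundle over $A$. Its group is $Sp(m)$, the group of unitary matrices commuting with $J\oplus\dots\oplus J$.

A matrix in $Sp(m)$ is similar to its complex conjugate, so its determinant is $\pm1$. Since $Sp(m)$ is connected, $Sp(m)\subset SU(2m)$. Hence
$$s_E=e_1\wedge\Theta e_1\wedge\dots\wedge e_m\wedge\Theta e_m$$
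does not depend on the frame. It is a continuous unit section of $\det E$ over $A$, called the *canonical section*. It is equivariant because $\Theta e\wedge\Theta^2e=e\wedge\Theta e$.

Let $P(X)$ be the group, under tensor product, of isomorphism classes of pairs $(L,s)$. Here $L$ is a Real line bundle on $X$, and $s$ is an equivariant unit section of $L|_A$. For $E$ of even rank, put
$$\delta(E)=[\det E,\,s_E]\in P(X).$$
The definition shows that $\delta$ commutes with equivariant pullback and that
$$\delta(E\oplus F)=\delta(E)\,\delta(F),\qquad \delta(T)=1. \tag{1}$$

## 3. Injectivity

**Proposition 1.** *Let $\dim X\le3$, and let $E,F$ be Quaternionic bundles of the same rank $n$. Let $\psi:\det E\to\det F$ be an isomorphism with $\psi(s_E)=s_F$ on $A$. Then there is an isomorphism $f:E\to F$ with $\det f=\psi$.*

For odd $n$ we have $A=\emptyset$, so the condition on $A$ is vacuous.

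*Proof.* We construct $f$, as a section of $\mathrm{Hom}(E,F)$, by induction over the skeleta. Suppose it is defined on the $(k-1)$-skeleton, where $0\le k\le3$. Let $\Phi:D^k\to X$ be the characteristic map of a fixed $k$-cell, or of one cell from a pair of free $k$-cells.

Since the disc is contractible, we can choose orthonormal frames of $\Phi^*E$ and $\Phi^*F$ in which $\psi$ is the constant $1$, as follows.

- *Fixed cell.* Choose quaternionic frames. Then $\psi=1$ because $\psi(s_E)=s_F$. Put $\Gamma=Sp(n/2)$.
- *Free cell.* Choose any orthonormal frames, so that $\psi$ is a function $\lambda:D^k\to U(1)$. Multiply the first vector of the frame of $\Phi^*F$ by $\lambda$. Put $\Gamma=SU(n)$.

In these frames, the part of $f$ already constructed is a map $\partial D^k\to\Gamma$. By (H) it extends to a map $D^k\to\Gamma$; for $k=0$, take any element of $\Gamma$. This extends $f$ over the cell. Since $\Gamma\subset SU(n)$, the extension satisfies $\det f=\psi$.

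On a fixed cell, $f$ commutes with $\Theta$ by the definition of $Sp(n/2)$. For a free cell, define $f$ on the partner cell by
$$f_{\tau x}=\Theta f_x\Theta^{-1}.$$
This agrees with the old $f$ on the boundary. It has determinant $\psi$ because $\psi$ commutes with $\Theta$. Since $\Theta^2=-1$ on both bundles, we also have $f_x=\Theta f_{\tau x}\Theta^{-1}$.

Do this for every fixed $k$-cell and every pair of free $k$-cells. The resulting section is continuous, since its composite with each characteristic map is continuous. ∎

## 4. Surjectivity

**Proposition 2.** *Let $\dim X\le4$. Every $[L,s]\in P(X)$ equals $\delta(E)$ for a Quaternionic bundle $E$ of rank two.*

*Proof.* There exist an equivariant section $\sigma$ of $L$ and a map $a:X\to\mathbb R^3$ such that
$$\sigma|_A=s,\qquad a(\tau x)=-a(x),\qquad |\sigma|^2+|a|^2=1 .$$
Indeed, start with $(\sigma,a)=(s,0)$ on $A$, and treat the pairs of free cells in order of dimension. On one cell of a pair, after trivializing $L$, we must extend a map $\partial D^k\to S^4\subset\mathbb C\oplus\mathbb R^3$. This is possible because $k\le4$. Equivariance then defines $(\sigma,a)$ on the partner cell.

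The invariant open sets $U=\{\sigma\ne0\}$ and $V=\{a\neq0\}$ cover $X$, and $A\subset U$. Put $u=\sigma/|\sigma|$ on $U$.

Under the usual identification $S^2=\mathbb{CP}^1$, the antipodal map is $\ell\mapsto\ell^\perp=J\ell$. So $a/|a|$ defines a line subbundle $\Lambda\subset T|_V$ with $\Lambda_{\tau x}=J\Lambda_x$. Thus $T|_V=\Lambda\oplus\Lambda^\perp$ is a sum of two Quaternionic line bundles. Define
$$E|_U=T|_U,\qquad E|_V=(L|_V\otimes\Lambda)\oplus\Lambda^\perp,$$
glued over $U\cap V$ by
$$g(v+w)=(u\otimes v,\ w),\qquad v\in\Lambda,\ w\in\Lambda^\perp .$$
The map $g$ is unitary and commutes with $\Theta$, so $E$ is a Quaternionic bundle.

The standard basis of $\mathbb C^2$ trivializes $\det T$ as a Real bundle. The determinants of the two pieces are therefore $U\times\mathbb C$ and $L|_V$, and $\det g$ is multiplication by $u$. Consequently the maps
$$u:U\times\mathbb C\to L|_U,\qquad \mathrm{id}:L|_V\to L|_V$$
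glue to an isomorphism $\det E\to L$. Over $A\subset U$, it sends $s_E=1$ to $u=s$. ∎

## 5. Proof of the theorem

It remains to identify $P(X)$. We use the standard device of collapsing a subspace over which a bundle is trivialized.

**Lemma 3.** *For $X$ of any dimension there is a natural group isomorphism $c:P(X)\to H^2_\pm(X,A)$. It equals $c_1^R$ when $A=\emptyset$.*

*Proof.* Let $q:X\to Y=X/A$ collapse $A$ to a point $*$, with the convention $X/\emptyset=X\sqcup\{*\}$. A Real line bundle $M$ on $Y$ has exactly two $\Theta$-fixed unit vectors $\pm v$ over $*$, and the automorphism $-1$ exchanges them. So $M\mapsto[q^*M,v]$ is a well-defined homomorphism $\mathrm{Pic}_R(Y)\to P(X)$.

It is injective, because an equivariant unit section of $q^*M$ that equals $v$ on $A$ descends to $Y$.

To see that it is surjective, take a pair $(L,s)$. Extend $s$ to a section of $L$, average it to make it equivariant, and normalize it where it is nonzero. This gives an equivariant unit section $u$ extending $s$ on an invariant open set $U\supset A$. Glue $(U/A)\times\mathbb C$ to $L|_{X\setminus A}$ by $u$. The resulting Real line bundle on $Y$ maps to $[L,s]$.

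Now define $c$ as the composite
$$P(X)\cong\mathrm{Pic}_R(Y)\cong H^2_\pm(Y)\cong H^2_\pm(Y,*)\cong H^2_\pm(X,A).$$
The second isomorphism is (K). The third holds because $*$ is an equivariant retract of $Y$ and $H^2_\pm(*)\cong\mathrm{Pic}_R(*)=0$. The fourth is excision. Each step is natural, and for $A=\emptyset$ the composite is $c_1^R$. ∎

The FKMM invariant is $\kappa=c\circ\delta$. This agrees with [DG2, Definition 2.8]. The isomorphism used there is natural in pairs and equals $c_1^R$ for an empty subspace. Naturality along $(X,A)\to(Y,*)\leftarrow(Y,\emptyset)$ therefore forces it to be $c$.

**Proof of (a).** The map $\delta:\mathrm{Vec}^{2m}_Q(X)\to P(X)$ is injective by Proposition 1. It is surjective by Proposition 2 and (1), after adding $T^{\oplus(m-1)}$. By Lemma 3, $\kappa$ is a natural bijection, equal to $c_1^R\circ\det$ when $A=\emptyset$.

For $E,F,G$ of rank $2m$, formula (1) and injectivity in rank $4m$ give
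$$E\oplus F\cong G\oplus T^{\oplus m}\iff\kappa(E)+\kappa(F)=\kappa(G).$$
So the stated rule is the group law of $H^2_\pm(X,A)$, transported by $\kappa$. ∎

**Proof of (b).** For odd $n$, the determinant is a map $\mathrm{Vec}^n_Q(X)\to\mathrm{Vec}^1_Q(X)$. It is injective by Proposition 1. It is surjective because $\det(L\oplus T^{\oplus(n-1)/2})\cong L$.

If $L_0$ exists, then $A=\emptyset$ by §2. Tensoring with $L_0^{-n}$ is a bijection $\mathrm{Vec}^1_Q(X)\to\mathrm{Pic}_R(X)$, whose inverse is tensoring with $L_0^n$. Now apply (K). ∎

The bijection in (b) sends $L_0^{\oplus(n-1)}\oplus(L_0\otimes M)$ to $c_1^R(M)$. This is the normalization of [DG2, Theorem 4.9].

## 6. Remarks

**Reduction of rank is now a corollary.** If $\dim X\le3$, the proofs of (a) and (b) show that every Quaternionic bundle of positive rank is $E_0\oplus T^{\oplus j}$, where $E_0$ has rank one or two and is unique up to isomorphism.

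**The Fu–Kane–Mele signs.** Suppose $\det E$ has a global equivariant unit section $t$. Then $s_E=\varphi\,t$ for a continuous function $\varphi:A\to\{\pm1\}$, and $\delta(E)=[X\times\mathbb C,\varphi]$. Two such pairs are isomorphic exactly when their signs differ by the restriction of a map $h:X\to U(1)$ with $h\circ\tau=\bar h$. This recovers the original form of the invariant in [FKMM, DG1].

**The bound on the dimension is sharp.** Take $X=\mathbb{HP}^1=S^4$ with the trivial involution. Then $H^2_\pm(X,A)=0$, but the tautological quaternionic line bundle is nontrivial.
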